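\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Int}{Int}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\sub}{\subseteq}

\title[Meager orbits in dimension two and higher]{Universal minimal flows of homeomorphism groups of manifolds have meager orbits from dimension two on}
\author{Claude}
\date{Autonomous unpublished manuscript}
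\keywords{universal minimal flow, homeomorphism group, sphere, generic chain, turbulence}

\begin{document}

\begin{abstract}
We prove that the homeomorphism groups of the $2$-sphere and of the projective plane act with meager orbits on the space of maximal connected chains. This answers questions of Gutman--Tsankov--Zucker and of Basso--Codenotti--Vaccaro. More generally, if a group acts locally transitively on a connected manifold of dimension at least $2$, compact or not, then its universal minimal flow is non-metrizable and has meager orbits. We also show that chains on the sphere cannot be classified by countable structures, and that no non-degenerate Peano continuum without locally separating points has a generic chain.
\end{abstract}

\maketitle

\section{Introduction}

Among the minimal actions of a topological group $G$ on compact Hausdorff spaces there is a largest one, the \emph{universal minimal flow} $M(G)$, which has all the others as factors. For Polish groups, there are two standard ways of saying that $M(G)$ is small: it may be metrizable, or it may have a comeager orbit. The first property implies the second by a theorem of Ben Yaacov, Melleray and Tsankov \cite{BMT}, and Kwiatkowska \cite{Kw} showed that the converse fails. The second is known as the \emph{generic point property} \cite{AKL}.

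Homeomorphism groups of connected one-dimensional manifolds have metrizable universal minimal flows, by the work of Pestov \cite{Pe}. In higher dimensions, the main tool is the space $\cC(X)$ of maximal connected chains of closed subsets of a continuum $X$, which goes back to Uspenskij \cite{Us}. Gutman \cite{Gu} proved that this is a minimal $\Homeo(X)$-flow if $X$ is a closed manifold of dimension at least $2$ or the Hilbert cube. For the same spaces, Gutman, Tsankov and Zucker \cite{GTZ} proved that $M(\Homeo(X))$ is not metrizable. From dimension $3$ on, they obtained the stronger conclusion that all orbits in $\cC(X)$, and hence in $M(\Homeo(X))$, are meager. They asked whether this is also true for $S^2$ \cite[Question~1.3]{GTZ}.

Basso, Codenotti and Vaccaro \cite{BCV} then showed that a large class of Peano continua have no \emph{generic chain}, that is, no chain with a comeager orbit. Their class contains all compact surfaces except the sphere and the projective plane. For these two, they left open both the existence of a generic chain and the generic point property \cite[Question~1.4]{BCV}. For recent results on continua that are not locally connected, see \cite{Iy,BK}.

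Here we settle the two remaining surfaces, and we also remove the assumption that the manifold is closed. Manifolds are always connected and metrizable, and have no boundary unless we say otherwise. An action $G\curvearrowright\Omega$ is \emph{locally transitive} if, whenever $U\sub\Omega$ is open and $x\in U$, the orbit of $x$ under the elements acting trivially outside $U$ is a neighborhood of $x$.

\begin{theorem}\label{th:main}
Let $\Omega$ be a manifold of dimension at least $2$ or a Hilbert cube manifold, not necessarily compact. Let $G$ be a topological group acting continuously and locally transitively on $\Omega$. Then $G$ has a metrizable minimal flow all of whose orbits are meager. Moreover, $M(G)$ is not metrizable and all of its orbits are meager.
\end{theorem}

For closed surfaces, we obtain more precise information.

\begin{theorem}\label{th:surfaces}
Let $X$ be a closed surface. Then the action $\Homeo(X)\curvearrowright\cC(X)$ has meager orbits and is generically turbulent. In particular, chains in $X$ are not classifiable by countable structures.
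\end{theorem}

The new cases of Theorem~\ref{th:surfaces} are $S^2$ and $\R P^2$; the others are in \cite{BCV}. Our proof that the orbits are meager takes place in a single disc, and this allows us to drop the additional hypotheses from the main theorem of \cite{BCV}.

\begin{theorem}\label{th:peano}
A non-degenerate Peano continuum without locally separating points has no generic chain.
\end{theorem}

Theorem~\ref{th:main} applies to manifolds with boundary, by restricting the action to the interior. Thus it covers $\Homeo(\R^m)$ and $\Homeo([0,1]^m)$ for $m\geq2$, and the group of homeomorphisms of the disc that fix the boundary. None of these is treated by the results on universal minimal flows in \cite{GTZ,BCV}. It also covers diffeomorphism groups, including the volume-preserving and the Hamiltonian ones. Together with \cite{Pe}, it shows that the homeomorphism group of a manifold, with or without boundary, has the generic point property exactly when the dimension is at most $1$.

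Our argument makes essential use of the point from which a chain grows, and we do not know the answer to the following unrooted version of the problem.

\begin{question}
Does $\Homeo(S^2)$ have a comeager orbit in the hyperspace of subcontinua of $S^2$?
\end{question}

Section~\ref{sec:proofs} contains the proofs of Theorems \ref{th:main} and \ref{th:surfaces}. In Section~\ref{sec:peano}, we show that there is no generic partial chain on a closed surface, in contrast with the Hilbert cube, and we prove Theorem~\ref{th:peano}.

\section{Proofs of Theorems \ref{th:main} and \ref{th:surfaces}}\label{sec:proofs}

Let $(X,d)$ be a non-degenerate metric continuum. We write $B_\delta(K)$ for the open $\delta$-neighborhood of $K\sub X$, and $E(X)$ for the space of subcontinua of $X$ with the Hausdorff metric $d_H$. A \emph{partial chain} is a compact connected subset $a$ of $E(X)$ which is linearly ordered by inclusion and whose least member is a singleton $\{r(a)\}$. The point $r(a)$ is its \emph{root}. A \emph{chain} is a partial chain whose largest member is $X$. With the Hausdorff metric induced by $d_H$, the partial chains form a compact space $\cP(X)$, the chains form a closed subspace $\cC(X)$, and $r$ is continuous. Every partial chain is an initial segment of a chain, and no chain is properly contained in another \cite[\S14]{IN}.

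A path $\gamma\colon[0,1]\to X$ defines the partial chain $[\gamma]=\{\gamma([0,t]):0\leq t\leq 1\}$, which depends continuously on $\gamma$. We say that $c$ \emph{begins with} $\gamma$ if $[\gamma]\sub c$. An \emph{arc} is an injective path. We often identify a path with its image.

A partial chain $a$ is a \emph{$\delta$-approximation} of a chain $c$ if every member of $a$ is at distance less than $\delta$ from some member of $c$, and $B_\delta(\max a)=X$. This is an open condition on $a$, and it is inherited by all chains extending $a$. If $a_k$ is a $1/k$-approximation of $c$, then $a_k\to c$, because every limit point of the sequence is a chain contained in $c$. So the chains that $\delta$-approximate $c$, for $\delta>0$, form a neighborhood basis at $c$.

As in \cite{GTZ,BCV}, we detect meager orbits by the easy direction of a criterion of Rosendal (see \cite{BMT}).

\begin{lemma}\label{l:criterion}
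Let $H\leq\Homeo(X)$, let $Y\sub\cP(X)$ be closed and $H$-invariant, and let $U$ be open in $Y$. Suppose that there is a neighborhood $\cN$ of the identity in $\Homeo(X)$ such that every non-empty open $V\sub U$ has non-empty open subsets $W_+,W_-$ with $W_+\cap\cN W_-=\emptyset$. Then every $H$-orbit meets $U$ in a meager subset of $Y$.
\end{lemma}
\begin{proof}
Take a neighborhood $\cN_0$ of the identity in $H$ with $\cN_0\cN_0^{-1}\sub\cN$. For $y\in Y$, the set $\cN_0y$ cannot meet both members of a pair $W_+,W_-$ as above, so $\cN_0y\cap U$ is nowhere dense. As $H$ is separable, every orbit is a countable union of sets of the form $\cN_0y$.
\end{proof}

Let us explain the idea for the sphere. In \cite{GTZ,BCV}, the sets $W_\pm$ are obtained by continuing a given arc many times around a loop, in one direction or the other. On the sphere, the given arc may obstruct all useful loops. We therefore modify the arc near its beginning. We apply a high power of a Dehn twist in a thin annulus that surrounds an initial subarc of definite size. This hardly moves the chain, but it creates a long spiral in the \emph{complement} of the arc. Two such spirals of opposite directions together enclose the root, even after a perturbation of fixed size. Hence no chain can escape from both of them.

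We now fix an open subset of $X$ homeomorphic to the plane, assuming that there is one, and identify it with $\bC$. Put $D_s=\{x\in\bC:|x|\leq s\}$. Let $\cN$ be the set of $g\in\Homeo(X)$ such that $g$ and $g^{-1}$ map $D_{10}$ into $\bC$ and move each of its points by less than $1/10$ in the Euclidean metric. Arguments of complex numbers are measured in full turns. For a path $P$ in $\bC\setminus\{z\}$, let $w_{P,z}(t)$ be the increment of a continuous argument of $P-z$ over $[0,t]$.

\begin{defn}
Let $n\geq1$ be an integer, $\sigma\in\{+,-\}$ and $z\in\Int D_1$. An \emph{$(n,\sigma)$-barrier around $z$} is a path $P\colon[0,1]\to\Int D_9\setminus\{z\}$ such that:
\begin{enumerate}
\item $|P(0)|>8$ and $|P(1)|>4$;
\item $|w_{P,z}(t)|<n$ whenever $|P(t)|\geq6$;
\item $\sigma w_{P,z}(t)>-n$ for all $t$, and $\sigma w_{P,z}(1)>10n$.
\end{enumerate}
Let $U=\{c\in\cP(X): r(c)\in\Int D_1,\ \max c\not\sub D_9\}$. We denote by $W_n^\sigma$ the set of $c\in U$ that have a member $L\not\sub D_9$ disjoint from some $(n,\sigma)$-barrier around $r(c)$.
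\end{defn}

A barrier around $z$ is also a barrier around all points near $z$. Thus $U$ and $W_n^\sigma$ are open in $\cP(X)$.

An element of $\cN$ can twist arbitrarily near the root. The next lemma says that this is invisible at a distance.

\begin{lemma}\label{l:perturb}
Let $g\in\cN$ and $z\in D_1$, and let $P$ be a path in $D_9\setminus\{z\}$ with $|P(0)|\geq2$. Then $|w_{gP,gz}(t)-w_{P,z}(t)|<1/2$ whenever $|P(t)|\geq2$.
\end{lemma}
\begin{proof}
The function $q(x)=(gx-gz)/(x-z)$ is continuous and non-zero on $D_9\setminus\{z\}$. On the annulus $\{2\leq|x|\leq9\}$ it satisfies $|q-1|<1/5$, so there it has a continuous argument of absolute value less than $1/4$. The annulus is a deformation retract of $D_9\setminus\{z\}$, so this argument extends to a continuous argument $\beta$ of $q$ on $D_9\setminus\{z\}$. Finally, $w_{gP,gz}(t)-w_{P,z}(t)=\beta(P(t))-\beta(P(0))$.
\end{proof}

\begin{lemma}\label{l:trap}
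Let $z\in D_1$ and let $m\geq1$ be an integer. Let $P_+,P_-\colon[0,1]\to D_7\setminus\{z\}$ be paths that start on $\partial D_7$ and end outside $D_3$. Suppose that, for each sign $\sigma$, there is a continuous argument $\theta_\sigma$ of $P_\sigma-z$ with
\[
|\theta_\sigma(0)|\leq m,\qquad \sigma\theta_\sigma(1)\geq3m+3,\qquad \sigma\theta_\sigma(t)\geq-m\ \text{ whenever }P_\sigma(t)\notin D_3.
\]
Then $P_+\cup P_-$ contains a loop with winding number $1$ around $z$.
\end{lemma}
\begin{proof}
Polar coordinates centered at $z$, with the radius normalized, identify the universal cover of $D_7\setminus\{z\}$ with the half-plane $\R\times(0,1]$. The first coordinate is the argument, and $\R\times\{1\}$ covers $\partial D_7$. Let $k\in\{2m+1,2m+2\}$. Lift $P_+$ with first coordinate $\theta_+$, and lift $P_-$ with first coordinate $\theta_-+k$. Prolong each lift from its terminal point to $\R\times\{1\}$ by a segment on which the first coordinate is constant. Since
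\[
\theta_-(1)+k<\theta_+(0)<\theta_-(0)+k<\theta_+(1),
\]
the endpoints of the two prolonged paths alternate along the boundary line. Hence these paths meet.

As $D_3$ is convex and contains $z$, both added segments lie over $D_7\setminus D_3$. Over this set, the lift of $P_+$ has first coordinate at least $-m$, and the lift of $P_-$ has first coordinate at most $m+k\leq 3m+2$. On the other hand, the segment added to $P_-$ has first coordinate at most $-m-1$, and the one added to $P_+$ has first coordinate at least $3m+3$. So neither segment meets the other prolonged path, and the lifts themselves meet.

This gives $s_k,t_k$ with $P_+(s_k)=P_-(t_k)$ and $\theta_+(s_k)-\theta_-(t_k)=k$. Follow $P_+$ from time $s_{2m+1}$ to time $s_{2m+2}$, and then $P_-$ from time $t_{2m+2}$ to time $t_{2m+1}$. The resulting loop has winding number $(2m+2)-(2m+1)=1$.
\end{proof}

\begin{prop}\label{p:exclusion}
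For every $n$, we have $W_n^+\cap\cN W_n^-=\emptyset$.
\end{prop}
\begin{proof}
Suppose that $c\in W_n^+$ and $g^{-1}c\in W_n^-$, where $g\in\cN$. Let $(L_+,P_+)$ and $(L_-,Q)$ be the respective witnesses. Put $z=r(c)$, $P_-=gQ$ and $m=n+1$. Choose continuous arguments $\theta_\sigma$ of $P_\sigma-z$ with $|\theta_\sigma(0)|\leq1/2$. By the definition of a barrier and Lemma~\ref{l:perturb}, the following hold for both signs:
\begin{itemize}
\item $|P_\sigma(0)|>7$ and $|P_\sigma(1)|>3$;
\item $|\theta_\sigma(t)|<m$ whenever $|P_\sigma(t)|\geq7$;
\item $\sigma\theta_\sigma(t)>-m$ whenever $|P_\sigma(t)|>3$;
\item $\sigma\theta_\sigma(1)>10n-1\geq3m+3$.
\end{itemize}
In particular, $|P_\sigma(1)|<7$. Apply Lemma~\ref{l:trap} to the parts of $P_+$ and $P_-$ that follow their last visits to $\partial D_7$. We obtain a loop $\Gamma\sub D_7\cap(P_+\cup P_-)$ that winds around $z$. The component of $z$ in $\bC\setminus\Gamma$ is contained in $D_7$, so it is both open and closed in $X\setminus\Gamma$.

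The continua $L_+$ and $gL_-$ belong to $c$, so one contains the other. The smaller one contains $z$ and misses $\Gamma$, and therefore lies in $D_7$. This is impossible, as neither $L_+$ nor $L_-$ lies in $D_9$.
\end{proof}

\begin{prop}\label{p:twist}
Suppose that $c\in U$ begins with an arc $K\not\sub D_9$, and let $\eta>0$. Then there is $n$ such that each of $W_n^+$ and $W_n^-$ contains a partial chain $\tau c$ at distance at most $\eta$ from $c$, where $\tau\in\Homeo(X)$ fixes $r(c)$.
\end{prop}
\begin{proof}
Let $z=r(c)$, and let $J$ be the initial subarc of $K$ that ends at its first point on $\partial D_5$. By the Schoenflies theorem, there is an orientation-preserving embedding $e\colon D_1\to\Int D_6\cap B_\eta(J)$ with $J\sub e(\Int D_{1/2})$. Put $\Delta=e(D_1)$ and $\Delta'=e(D_{1/2})$. Define a continuous function $u\colon X\to[0,1]$ and a flow $(\tau_s)_{s\in\R}$ on $X$ by
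\[
u(e(x))=\min(1,2-2|x|),\qquad \tau_s(e(x))=e\big(\exp(2\pi i\,s\,u(e(x)))\,x\big),
\]
with $u=0$ and $\tau_s=\mathrm{id}$ outside $\Delta$.

For $N\in\Z$, the map $\tau_N$ is the identity on $\Delta'$. Thus it fixes the members of $c$ that are contained in $J$. Any other member $L$ contains $J$, as does $\tau_NL$, and the two agree outside $B_\eta(J)$. Hence $d_H(L,\tau_NL)\leq\eta$. So $\tau_Nc$ is within $\eta$ of $c$ for \emph{every} $N\in\Z$.

The set $K\cap D_9$ is homeomorphic to a compact subset of the line. Therefore it is nowhere dense in $\bC$ and, by Alexander duality, does not separate $\bC$. Choose $p\in\Delta'\setminus K$ near the terminal point of $J$, with $|p|>4$. Join a point outside $D_9$ to $p$ in $\bC\setminus(K\cap D_9)$, and let $P$ be the part of this path that follows its last visit to $\partial D_{17/2}$. Then $P$ misses $K$. We claim that there is a constant $C$ with
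\begin{equation}\label{eq:twist}
|w_{\tau_NP,z}(t)-Nu(P(t))|\leq C\qquad\text{for all }N\in\Z,\ t\in[0,1].
\end{equation}

For $x\in\bC\setminus\Int\Delta'$, let $\Theta_N(x)$ be the increment of the argument of $\tau_sx-z$ as $s$ goes from $0$ to $N$. Each curve $e(\partial D_\rho)$ with $1/2\leq\rho\leq1$ winds once around $z$. In particular, $\Theta_N=N$ on $\partial\Delta'$, and we extend $\Theta_N$ by the value $N$ to $\Delta'\setminus\{z\}$. Now $\Theta_N$ is a continuous argument of $(\tau_Nx-z)/(x-z)$ on $\bC\setminus\{z\}$ that vanishes at $P(0)$. Hence
\[
w_{\tau_NP,z}(t)=w_{P,z}(t)+\Theta_N(P(t)).
\]
The trajectory of a point $x\in\Delta\setminus\Int\Delta'$ runs $Nu(x)$ times along one of the curves $e(\partial D_\rho)$. By compactness, an incomplete turn contributes a uniformly bounded amount to $\Theta_N(x)$. So $\Theta_N-Nu$ is bounded independently of $N$, which proves \eqref{eq:twist}.

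Take an integer $n>C$, and let $N=\sigma\cdot11n$. The map $\tau_N$ fixes both endpoints of $P$. We have $u(P(1))=1$, and $u(P(t))=0$ whenever $|\tau_NP(t)|\geq6$. By \eqref{eq:twist}, $\tau_NP$ is an $(n,\sigma)$-barrier around $z$. It misses $\tau_NK$, which belongs to $\tau_Nc$ and is not contained in $D_9$. Thus $\tau_Nc\in W_n^\sigma$.
\end{proof}

Next we construct the flow of Theorem~\ref{th:main}. For the rest of this section, $\Omega$ and $G$ are as in that theorem, and $X$ is the end compactification of $\Omega$; thus $X=\Omega$ if $\Omega$ is compact. We use the following classical properties of $X$. See \cite{Fr,Ra}, and \cite{Ri} for the last assertion.

\begin{fact}\label{f:ends}
The space $X$ is a Peano continuum, $\Omega$ is open and dense in $X$, and $X\setminus\Omega$ is totally disconnected. If $O\sub X$ is open and connected, then so is $O\cap\Omega$. Every point of $X$ is the initial point of an arc that otherwise lies in $\Omega$. Continuous actions on $\Omega$ extend to continuous actions on $X$. If $\Omega$ is a surface of finite genus, then $X$ is a closed surface.
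\end{fact}

Let $O\sub\Omega$ be open and connected. The elements of $G$ with compact support in $O$ form a group whose orbits in $O$ are open, so this group is transitive on $O$. Since $O$ stays connected after the removal of a finite set, the group is in fact $k$-transitive on $O$ for every $k$. This leads to a rooted version of Gutman's minimality theorem \cite[Theorem~6.5]{Gu}; see also \cite[Section~7]{BCV}.

\begin{lemma}\label{l:drag}
Let $c\in\cC(X)$ and $\delta>0$. There is a neighborhood $O$ of $r(c)$ with the following property. If $a$ is a partial chain with more than one member and $r(a)\in O$, then there is $g\in G$ fixing $r(a)$ such that $ga$ is a $2\delta$-approximation of $c$.
\end{lemma}
\begin{proof}
Choose members $\{r(c)\}=K_0\sub\dots\sub K_m=X$ of $c$ with $d_H(K_i,K_{i+1})<\delta$. Let $O_i$ be the component of $B_\delta(K_i)$ that contains $K_i$. These sets are open and increasing, and we take $O=O_0$. Put $x=r(a)$. By downward induction on $i$, we move $a$ by elements of $G$ fixing $x$ so that it has members $L_i\sub\dots\sub L_m$, and there are finite sets $Z_j\sub L_j\setminus\{x\}$, with
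\[
L_j\sub O_j\quad\text{and}\quad K_j\sub B_\delta(Z_j)\qquad(i\leq j\leq m).
\]

Suppose that this has been done for $i+1$; there is nothing to do if $i=m$. Put $Z=\bigcup_{j>i}Z_j$. Take a non-degenerate $L\in a$ so small that $L\sub O_i\setminus Z$. Then $L\sub L_j$ for $j>i$. The set $L\cap\Omega$ is non-empty and open in $L$, hence infinite. The set $O'=(O_i\cap\Omega)\setminus(Z\cup\{x\})$ is open, connected and dense in $O_i$. Choose a finite $Z_i\sub O'$ with $K_i\sub B_\delta(Z_i)$, and then $g\in G$ with compact support in $O'$ such that $Z_i\sub gL$. Replace $a$ and the $L_j$ by their images under $g$, and put $L_i=gL$. As $g$ fixes $Z\cup\{x\}$ pointwise and preserves $O_j$ for $j\geq i$, the required conditions hold.

Now let $L$ be any member of the final partial chain. If $L_i\sub L\sub L_{i+1}$, then $K_i\sub B_\delta(L)$ and $L\sub B_\delta(K_{i+1})\sub B_{2\delta}(K_i)$, so $d_H(L,K_i)<2\delta$. If $L\sub L_0$, then $d_H(L,K_0)<\delta$. If $L\supseteq L_m$, then $B_\delta(L)=X$.
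\end{proof}

If $\Omega$ is compact, let $F=X$. Otherwise, let $F$ be a minimal non-empty closed $G$-invariant subset of $X\setminus\Omega$. In both cases, $G$ acts minimally on $F$. Put
\[
Y=\{c\in\cC(X):r(c)\in F\},\qquad H=\{g\in\Homeo(X):gF=F\}.
\]

\begin{cor}\label{c:minimal}
The $G$-flow $Y$ is minimal. Moreover, for every $c\in Y$ and $\delta>0$, there is an arc $\gamma$ such that $\gamma(0)=r(c)$, $\gamma((0,1])\sub\Omega$ and $[\gamma]$ is a $\delta$-approximation of $c$.
\end{cor}
\begin{proof}
Given $a,c\in Y$, first move the root of $a$ close to that of $c$, and then apply Lemma~\ref{l:drag}. For the second assertion, apply the lemma to an arc starting at $r(c)$ given by Fact~\ref{f:ends}.
\end{proof}

We show that the $H$-orbits in $Y$ are meager by considering three cases.

\begin{lemma}\label{l:finite-genus}
If $\Omega$ is a surface of finite genus, then all $H$-orbits in $Y$ are meager.
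\end{lemma}
\begin{proof}
Here $X$ is a closed surface, so $Y$ is covered by the sets $U$ associated with finitely many charts. Fix one of them, and let $V$ be a non-empty open subset of $U\cap Y$. By Corollary~\ref{c:minimal}, $V$ contains a chain that begins with an arc not contained in $D_9$. By Proposition~\ref{p:twist}, there is $n$ such that $V$ meets both $W_n^+$ and $W_n^-$. Now apply Proposition~\ref{p:exclusion} and Lemma~\ref{l:criterion}.
\end{proof}

In the other two cases there is room to wind along a loop. The next lemma adapts the argument of \cite{GTZ}, and the one after it is analogous to the use of circular coverings in \cite{BCV}. We give proofs because the root may now be confined to a set of ends. If $\alpha$ is a continuous map to $\R/\Z$, a \emph{lift} on a subset $Z$ of its domain is a continuous $f\colon Z\to\R$ with $f=\alpha \bmod 1$. By the Tietze theorem, a lift on a compact set extends to a lift on a neighborhood of that set in the domain of $\alpha$.

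\begin{lemma}\label{l:high}
If $\Omega$ has dimension at least $3$ or is a Hilbert cube manifold, then all $H$-orbits in $Y$ are meager.
\end{lemma}
\begin{proof}
We first recall that every path in $\Omega$ is a uniform limit of arcs. Given disjoint closed intervals $I,I'\sub[0,1]$, the paths $\gamma$ with $\gamma(I)\cap\gamma(I')=\emptyset$ form an open set. It is also dense: cut $I$ and $I'$ into short pieces, and separate the images of one pair of pieces at a time, by general position in a chart. The Baire category theorem, applied to intervals with rational endpoints, gives the claim.

Fix a simple closed curve $S\sub\Omega$ and a homeomorphism $\lambda\colon\R/\Z\to S$. Put $A_s=\{x\in X:d(x,S)\leq s\}$. After rescaling $d$, we may assume that $A_5\subsetneq\Omega$ and that $\lambda^{-1}$ extends to a continuous map $\alpha\colon A_5\to\R/\Z$. Let $R_n^\sigma$ be the set of $c\in Y$ for which there are a member $L\not\sub A_5$ of $c$ and a lift $f$ on $L\cap A_4$ such that:
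\begin{enumerate}
\item $|f(x)|<n$ whenever $d(x,S)\geq1$;
\item $\sigma f>-n$ everywhere;
\item $\sigma f(x)>4n$ for some $x$ with $d(x,S)<1$.
\end{enumerate}
This set is open, since lifts extend to neighborhoods. Let $\cN'$ consist of the homeomorphisms $g$ that move every point by less than $1/2$ and for which $\alpha(g^{-1}x)$ is at distance less than $1/4$ from $\alpha(x)$ for all $x\in A_2$.

We claim that $R_n^+\cap\cN'R_n^-=\emptyset$. Suppose that $(L_+,f_+)$ witnesses $c\in R_n^+$ and that $(L_-,f_-)$ witnesses $g^{-1}c\in R_n^-$, where $g\in\cN'$. Let $f'$ be the lift on $gL_-\cap A_2$ with $|f'-f_-\circ g^{-1}|<1/4$, and let $L$ be the smaller of $L_+$ and $gL_-$. The function $f_+-f'$ is continuous and integer-valued on $L\cap A_2$. As $L$ is a continuum not contained in $A_2$, the boundary bumping theorem shows that every component of $L\cap A_2$ contains a point $x$ with $d(x,S)=2$. Thus (i) gives $|f_+-f'|\leq2n$ on $L\cap A_2$. However, by (iii) for the smaller continuum and (ii) for the larger one, $f_+-f'>3n-1/4$ somewhere on $L\cap A_2$. This proves the claim.

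By Lemma~\ref{l:criterion}, it remains to show that every non-empty open $V\sub Y$ meets both $R_n^+$ and $R_n^-$ for some $n$. Fix $c\in V$ and $\delta>0$ such that all $\delta$-approximations of $c$ in $Y$ belong to $V$, and $B_\delta(A_5)\neq X$. Take $\gamma$ as in Corollary~\ref{c:minimal}, and prolong it within $\Omega$ to a path on $[0,2]$ that ends at $\lambda(0)$. As $T=\gamma^{-1}(A_5)$ is a closed subset of an interval, there is a continuous $\varphi\colon T\to\R$ with $\varphi=\alpha\circ\gamma\bmod1$ and $\varphi(2)=0$. Choose $n>\max|\varphi|+1$. For a given sign $\sigma$, extend $\gamma$ and $\varphi$ by
\[
\gamma(2+t)=\lambda(\sigma t),\qquad\varphi(2+t)=\sigma t\qquad(0\leq t\leq5n).
\]

Approximate $\gamma$ by a path $\gamma'$ that starts in $F$ and is injective on $(\gamma')^{-1}(A_5)$. If $\Omega$ is compact, any nearby arc will do. Otherwise, choose $s>0$ with $\gamma([0,s])\cap A_5=\emptyset$, approximate $\gamma|_{[s,2+5n]}$ by an arc, and attach this arc to $\gamma|_{[0,s]}$ by a short path.

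If the approximation is close enough, then $[\gamma'|_{[0,1]}]$ is still a $\delta$-approximation of $c$, and $d(\gamma'(t),S)<1$ for $t\geq2$. Moreover, whenever $\gamma'(t)\in A_4$, the number $\varphi(t)$ is defined and is at distance less than $1/4$ from $\alpha(\gamma'(t))$ modulo $1$. Let $L$ be the image of $\gamma'$. By injectivity, there is a lift $f$ on $L\cap A_4$ with $|f(\gamma'(t))-\varphi(t)|<1/4$. It satisfies (i)--(iii), and $L\not\sub A_5$. So every chain beginning with $\gamma'$ lies in $V\cap R_n^\sigma$.
\end{proof}

\begin{lemma}\label{l:infinite-genus}
If $\Omega$ is a surface of infinite genus, then all $H$-orbits in $Y$ are meager.
\end{lemma}
\begin{proof}
Whether or not it is orientable, $\Omega$ contains a torus with one hole. Collapse the rest of $X$ to a point and project the resulting torus to a circle. This gives a continuous map $\alpha\colon X\to\R/\Z$ and an embedded annulus $e\colon\R/\Z\times[0,1]\to\Omega$ with $\alpha(e(\theta,t))=\theta$. This time, let $R_n^\sigma$ be the open set of $c\in Y$ that have a member $L$ carrying a lift $f$ with
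\[
|f(r(c))|<1,\qquad\min_L\sigma f>-n,\qquad\max_L\sigma f>4n.
\]
Let $\cN'$ consist of those $g$ for which $\alpha\circ g^{-1}$ is everywhere at distance less than $1/4$ from $\alpha$. Suppose that $c\in R_n^+\cap gR_n^-$ with $g\in\cN'$. Define $f_+$, $f'$ and $L$ as in the previous proof, with $X$ in place of $A_2$. As $L$ is connected, $f_+-f'$ is a constant integer. Evaluating at the root shows that it is at most $2$, yet it exceeds $3n-1/4$ somewhere. So $R_n^+\cap\cN'R_n^-=\emptyset$.

Let $V\sub Y$ be open and let $c\in V$. The root $x$ of $c$ is an end. Take an arc $K$ starting at $x$ that meets the annulus only in its terminal point, which we may assume to be $e(\theta_0,0)$. Apply Lemma~\ref{l:drag} with $G$ replaced by the locally transitive group generated by the homeomorphisms supported in closed discs of $\Omega$. We obtain a homeomorphism $g$ fixing $x$ such that every chain beginning with $gK$ lies in $V$. By the Alexander trick, $g$ is homotopic to the identity of $X$. Hence $\alpha\circ g-\alpha=\psi\bmod1$ for some continuous $\psi\colon X\to\R$ with $\psi(x)=0$.

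For $N\in\Z$, let $K_N$ be the arc $K$ followed by $t\mapsto e(\theta_0+Nt,t)$. Let $f_N$ be the lift on $K_N$ with $f_N(x)\in[0,1)$. Its restriction to $K$ does not depend on $N$, and it increases by $Nt$ along the added part. The function $(f_N+\psi)\circ g^{-1}$ is a lift on $gK_N$. Take $n>\max_K|f_0|+\max|\psi|$ and $N=\sigma\cdot5n$. Then every chain beginning with $gK_N$ lies in $V\cap R_n^\sigma$, and Lemma~\ref{l:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The metrizable $G$-flow $Y$ is minimal by Corollary~\ref{c:minimal}, and the last three lemmas show that its orbits are meager. Let $\pi\colon M(G)\to Y$ be a factor map. Finitely many translates of any non-empty open set cover $M(G)$, so the image of such a set is somewhere dense. Therefore preimages of meager sets under $\pi$ are meager (cf.\ \cite[Proposition~14.1]{AKL}), and all orbits in $M(G)$ are meager.

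The same argument applies to the closure $G'\leq H$ of the image of $G$ in $\Homeo(X)$. This group is Polish, and a metrizable universal minimal flow of a Polish group has a comeager orbit \cite{BMT}. So $M(G')$ is not metrizable. It is a minimal $G$-flow, hence a factor of $M(G)$. Thus $M(G)$ is not metrizable either.
\end{proof}

We recall the notion of turbulence for a continuous action of a Polish group on a Polish space. Let $V$ be an open neighborhood of a point $y$, and let $\mathcal M$ be a symmetric open neighborhood of the identity. The corresponding \emph{local orbit} of $y$ consists of the points that can be reached from $y$ by successively applying elements of $\mathcal M$ without leaving $V$. The action is \emph{generically turbulent} if, for comeagerly many points, the orbit is dense and meager and all local orbits are somewhere dense. By Hjorth's theorem \cite{Hj}, the orbit equivalence relation is then not Borel reducible to isomorphism of countable structures.

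\begin{proof}[Proof of Theorem~\ref{th:surfaces}]
Take $\Omega=X$ and $G=\Homeo(X)$, so that $Y=\cC(X)$. The orbits are dense by Corollary~\ref{c:minimal} and meager by Lemma~\ref{l:finite-genus}. It remains to consider the local orbits.

For an open set $V\sub\cC(X)$, write $c\sim_Vc'$ if there is an ambient isotopy $(h_t)$ with $h_0=\mathrm{id}$, $h_1c=c'$ and $h_tc\in V$ for all $t$. This is an equivalence relation on $V$, and saturations of open sets are open. The class of $c$ is contained in every local orbit of $c$ in $V$. Call a non-empty open set $V$ \emph{good} if any two non-empty open subsets of $V$ contain $\sim_V$-equivalent chains. In a good set, comeagerly many chains have a dense class. Suppose that every non-empty open set contains a good one. Then, for every open $V$, the chains in $V$ whose $\sim_V$-class is nowhere dense form a meager set. Letting $V$ range over a countable basis, we obtain generic turbulence.

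To find good sets, we use two standard facts about surfaces. First, by the Schoenflies theorem, every arc is a straight segment in a suitable chart. Second, two arcs in an open disc with the same initial point and the same terminal point are related by a compactly supported isotopy that fixes these points. Indeed, some compactly supported homeomorphism takes one arc to the other and fixes the endpoints. The pure mapping class group of a disc with two marked points is generated by the boundary twist \cite[Chapter~9]{FM}, which can be supported away from the arcs.

Let $c\in\cC(X)$ and $\delta>0$. Choose an arc $\gamma$ such that $[\gamma]$ is a $\delta$-approximation of $c$. Let $T$ be the interior of a closed disc, with $\gamma\sub T\sub B_\eta(\gamma)$. Let $O_0,O_1\sub T$ be disjoint open discs of diameter less than $\eta$ around $\gamma(0)$ and $\gamma(1)$. The set
\[
V=\{c'\in\cC(X): r(c')\in O_0,\text{ and some }L\in c'\text{ lies in }T\text{ and meets }O_1\}
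\]
is open and non-empty. If $\eta$ is small, then every continuum in $T$ that meets $O_0$ is within $\delta$ of a member of $[\gamma]$, and it is within $\delta$ of the whole arc if it also meets $O_1$. This follows by compactness of $E(X)$, since a subcontinuum of $\gamma$ containing $\gamma(0)$ belongs to $[\gamma]$. Thus $V$ consists of $2\delta$-approximations of $c$, and it suffices to show that $V$ is good.

Let $V_0,V_1\sub V$ be open and non-empty. By Corollary~\ref{c:minimal}, there are arcs $\gamma_0,\gamma_1$ not contained in $T$ such that all chains beginning with $\gamma_i$ lie in $V_i$. For these chains, the member $L$ in the definition of $V$ is a proper initial subarc of $\gamma_i$. So after reparametrizing,
\[
\gamma_i(0)\in O_0,\qquad\gamma_i([0,2/3])\sub T,\qquad\gamma_i([1/3,2/3])\sub O_1.
\]
Start with a chain beginning with $\gamma_0$, and apply three isotopies. The first is supported in $O_0\cup O_1$ and takes the endpoints of $\gamma_0|_{[0,2/3]}$ to those of $\gamma_1|_{[0,2/3]}$. The second is supported in $T$, fixes these endpoints, and takes the resulting arc onto $\gamma_1|_{[0,2/3]}$. The third fixes $\gamma_1([0,1/3])$ pointwise and stretches $\gamma_1|_{[0,2/3]}$ onto $\gamma_1$, in a chart where $\gamma_1$ is straight. The chain stays in $V$ throughout. At the end it begins with $\gamma_1$, so it lies in $V_1$.
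\end{proof}

\section{Partial chains and Peano continua}\label{sec:peano}

For the Hilbert cube, the flow of partial chains has a comeager orbit \cite[Section~3]{GTZ}. This is not so for surfaces, because barriers can already be created for short partial chains.

\begin{lemma}\label{l:partial}
Every partial chain $a$ in a closed surface is a limit of partial chains $[\gamma_k]$, where the $\gamma_k$ are arcs starting at $r(a)$.
\end{lemma}
\begin{proof}
Extend $a$ to a chain $c$. By Corollary~\ref{c:minimal}, there are arcs starting at $r(a)$ whose partial chains converge to $c$. Choose initial subarcs $\gamma_k$ of these arcs whose images converge to $\max a$. Every limit point of $([\gamma_k])$ is a partial chain contained in $c$ with largest member $\max a$, so it equals $a$.
\end{proof}

\begin{prop}
If $X$ is a closed surface, then all orbits of $\Homeo(X)$ in $\cP(X)$ are meager.
\end{prop}
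\begin{proof}
Fix a chart. By Lemma~\ref{l:partial}, the partial chains to which Proposition~\ref{p:twist} applies are dense in the associated set $U$. By Proposition~\ref{p:exclusion} and Lemma~\ref{l:criterion}, every orbit meets $U$ in a meager set. As the chart varies, the sets $U$ cover the dense open set of partial chains with more than one member, and countably many of them suffice.
\end{proof}

For the absence of a generic chain, one chart is enough.

\begin{prop}\label{p:chart}
A continuum $X$ with an open subset homeomorphic to the plane has no generic chain.
\end{prop}
\begin{proof}
Identify the open subset with $\bC$. The set $U\cap\cC(X)$ is non-empty and open in $\cC(X)$. By Propositions \ref{p:exclusion} and \ref{p:twist} and Lemma~\ref{l:criterion}, it suffices to approximate each $c\in U\cap\cC(X)$ by chains that begin with an arc not contained in $D_9$.

Since $c$ is connected, it has a member $K$ with $K\sub\Int D_{10}$ and $K\not\sub D_9$. Apply Lemma~\ref{l:partial} in the sphere $\bC\cup\{\infty\}$. We get arcs $\gamma_k$ in $D_{10}$, starting at $r(c)$, such that $[\gamma_k]$ converges to $\{L\in c:L\sub K\}$. Let $K_k$ be the image of $\gamma_k$. Then
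\[
c_k=[\gamma_k]\cup\{K_k\cup L:L\in c\}
\]
is a chain. For $L\in c$, we have $K\cup L\in c$ and $d_H(K_k\cup L,K\cup L)\leq d_H(K_k,K)$. Hence $c_k\to c$, and $K_k\not\sub D_9$ for large $k$.
\end{proof}

A set $Z\sub X$ is \emph{locally separating} if $O\setminus Z$ is disconnected for some connected open $O\sub X$. A space is \emph{planar} if it embeds in the plane. The Peano continua not covered by Proposition~\ref{p:chart} are handled by the following three results.

\begin{fact}[{\cite[Theorem~1.2]{BCV}}]\label{f:bcv}
Let $X$ be a Peano continuum without locally separating points. Suppose that no non-empty open subset of $X$ is planar, or that some planar open subset contains a simple closed curve which is not locally separating. Then $X$ has no generic chain.
\end{fact}

\begin{fact}[Bing \cite{Bi}]\label{f:bing}
For every $\delta>0$, a Peano continuum has a finite family of disjoint, connected, uniformly locally connected open subsets of diameter less than $\delta$ whose union is dense.
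\end{fact}

\begin{fact}[Whyburn \cite{Wh}]\label{f:whyburn}
A one-dimensional planar Peano continuum without locally separating points is homeomorphic to the Sierpi\'nski carpet.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{th:peano}]
Let $X$ be such a continuum. By Fact~\ref{f:bcv}, we may assume that some non-empty open $O\sub X$ embeds in the plane. By Proposition~\ref{p:chart}, we may assume that its image has empty interior, so that $\dim O\leq1$. Fact~\ref{f:bing} gives a non-empty, connected, uniformly locally connected open set $B$ with $\overline B\sub O$. Its closure is a one-dimensional planar Peano continuum.

We check that $\overline B$ has no locally separating points. Let $V$ be connected and open in $\overline B$. If $V\cap B$ were split into two non-empty open sets, then some point of $V$ would lie in the closure of both. Uniform local connectedness would then give a connected subset of $V\cap B$ meeting both, which is absurd. So $V\cap B$ is a connected open subset of $X$. For any point $x$, the set $(V\cap B)\setminus\{x\}$ is therefore connected. It is dense in $V\setminus\{x\}$, so the latter is connected too.

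By Fact~\ref{f:whyburn}, $\overline B$ is a Sierpi\'nski carpet. Its open subset $B$ contains the boundary of one of the removed squares. This simple closed curve is nowhere dense and is not locally separating in the carpet (see \cite[Section~1]{BCV}). For a closed nowhere dense set, being locally separating can be tested in any open neighborhood of the set. Since $B$ is open in $X$, the curve is not locally separating in $X$, and Fact~\ref{f:bcv} completes the proof.
\end{proof}

\end{document}
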